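\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Boundary Terms, Spinors and Arbitrary Extremal Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract:}
We determine the boundary terms and the retarded two-point function of a massive charged Dirac field on a general $SL(2,\mathbb R)$-symmetric near-horizon geometry. The dimension is arbitrary, separability is not assumed, and complex conformal weights are included. For every local elliptic reflecting boundary term that preserves the rotational symmetry, we prove that the radial cutoff can be removed if and only if all weights are real. The logarithmic average over the cutoff always converges and is conformally invariant. In the modes with complex weight it is independent of the boundary term and gives the Kerr/CFT correlator on a definite branch. For a neutral field in four dimensions, all weights are real exactly when there is no velocity-of-light surface. In particular, the Kerr--Newman throat has a unique unitary Dirac dynamics for $a\le M/2$, and no unitary dynamics with $SL(2,\mathbb R)\times U(1)$ symmetry for $a>M/2$.

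\tableofcontents

\section{Introduction}

The Kerr/CFT correspondence \cite{GHSS} proposes that the throat of a rapidly rotating black hole is described by a two dimensional conformal field theory. Much of the evidence comes from correlation functions of probe fields \cite{BHSS,HSS,CC}. Throats with the same conformal symmetry occur far beyond Kerr \cite{KLR,KL}. At temperature $T_R=\kappa/2\pi>0$ their metric and gauge field are
\begin{equation}\label{metric}
\begin{split}
ds^2&=\Omega^2\Big(-(r^2-\kappa^2)dt^2+\frac{dr^2}{r^2-\kappa^2}
+h_{ab}(dx^a+rk^adt)(dx^b+rk^bdt)\Big),\\
\mathcal A&=\mathcal A_\Sigma+rE\,dt .
\end{split}
\end{equation}
Here $(\Sigma,h)$ is a closed connected Riemannian manifold of dimension $D-2$, and $k$ is a Killing field that preserves the function $\Omega>0$. The function $E$ on $\Sigma$ obeys $dE=-\iota_kd\mathcal A_\Sigma$. We study a free Dirac field of mass $\mu$ on any smooth background of this form, with its charge absorbed in $\mathcal A$. No field equations are imposed on the background unless we say so.

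In AdS/CFT the Dirac action vanishes on shell, and spinor correlators come from a boundary term \cite{HS,Henneaux,IL}. Becker and Schulgin \cite{BS} carried this method over to near-NHEK, the case of \eqref{metric} that arises from Kerr. They placed a boundary term at a finite radial cutoff, evaluated it on the separated solutions of \cite{HSS}, and extracted a thermal CFT correlator with weights $(\beta,\beta+\frac12)$. Their calculation assumes that $\beta$ is real, as does its recent application to wormholes \cite{DKPZ}. In near-NHEK, however, infinitely many modes have imaginary $\beta$. A general local boundary condition couples these modes to the others, so they cannot simply be left out.

We therefore ask what theory a local boundary term defines when all modes are kept and the cutoff is removed. Our results are as follows.
\begin{enumerate}
\item On every background \eqref{metric}, the values of $\beta^2$ are the eigenvalues of $B^2-Q^2$, for two explicit commuting first order operators $B,Q$ on $\Sigma$. In terms of these the boundary term and the two-point function are universal, and are given by \eqref{Sren} and \eqref{GR}.
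\item Take any local elliptic reflecting boundary term that commutes with $Q$. The retarded propagator converges as the cutoff is removed if and only if all $\beta$ are real. Its logarithmic average over the cutoff always converges to a conformal propagator. For $\beta\ge\frac12$ and for imaginary $\beta$ this limit is independent of the boundary term (Theorem \ref{main}).
\item A velocity-of-light surface always produces infinitely many imaginary $\beta$. For a neutral field of any mass in four dimensions, there are none without such a surface (Theorem \ref{light}). The unitary dynamics is then unique for massless fields on spherical axisymmetric horizons under the dominant energy condition, and for all masses on Kerr--Newman (Theorems \ref{dec} and \ref{kn}).
\end{enumerate}

Much is known about a single mode, and we use that knowledge freely. The correlator of one charged spinor on $AdS_2$, including imaginary exponents, is due to \cite{FLMV,FILMV}; see \cite{AHK} for its relation to Kerr. At zero temperature the radial operator is a Dirac--Coulomb Hamiltonian, whose scale invariant realizations were classified in \cite{DR}. Limit cycles are familiar from the inverse square potential and its holographic analogue \cite{BP,Moroz}. The idea of writing an absorbing boundary condition as an average of reflecting ones is due to Radin and Powers \cite{Radin,PR}. For bosons, the reduction to an operator on $\Sigma$ was given by Durkee and Reall \cite{DuR}, and complex weights in NHEK were studied in \cite{BH,AHMR,DRS}. In particular, \cite{AHMR} found that flux conservation breaks $SL(2,\mathbb R)$. Other horizon Dirac operators occur in the study of supersymmetric horizons \cite{GP}. What we add is the spinor reduction without separability, the analysis of a local wall that couples infinitely many modes, and the geometric criteria in item 3.

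Section 2 sets up the variational principle and classifies boundary conditions. Section 3 computes the bulk two-point function, and Section 4 removes the cutoff. Section 5 determines when the weights are real. Section 6 compares with conformal field theory, and Section 7 concludes. The Dirac operator on \eqref{metric} is derived in Appendix A, and conventions are collected in Appendix B.

\section{Variational Principle}

Introduce a coordinate $z$ and a rescaled spinor $\psi$ by
\begin{equation}\label{rescale}
r=\kappa\coth\kappa z,\qquad v=\sqrt{r^2-\kappa^2}=\frac{\kappa}{\sinh\kappa z},\qquad
\Psi=\Omega^{-(D-1)/2}v^{-1/2}\psi .
\end{equation}
The boundary is at $z=0$ and the horizon is at $z=\infty$. By Appendix A, the Hermitian Dirac action is
\begin{equation}\label{action}
S_{\rm bulk}=\re\int dt\,dz\,\langle\psi,(i\partial_t-H)\psi\rangle,\qquad
H=-i\alpha\partial_z+vB-rQ ,
\end{equation}
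where $\langle\,,\rangle$ is the $L^2$ product on $(\Sigma,h)$ and
\begin{equation}\label{BQ}
B=-i\alpha^aD_a-\frac i4\,\alpha\,\alpha^ak_a+\mu\Omega\varrho,\qquad
Q=-i\Big(k^aD_a+\frac14\nabla_ak_b\gamma^{ab}\Big)+E .
\end{equation}
The matrices $\alpha,\alpha^a,\varrho$ are Hermitian, square to one and anticommute. The operator $B$ is elliptic and self-adjoint, while $Q$ generates the flow of $k$ on spinors. They satisfy
\begin{equation}\label{alg}
\{\alpha,B\}=0,\qquad [\alpha,Q]=[B,Q]=0 .
\end{equation}

\subsection*{Blocks and weights}

The relations \eqref{alg} take the place of separability. The spectrum of $B$ is discrete, so $B$ and $Q$ have a common orthonormal basis of smooth eigenspinors. We call the eigenspace $Q=q$ a \emph{sector}. If $\chi$ lies in a sector and $B\chi=\lambda\chi$ with $\lambda>0$, the vectors $e_\pm=(\chi\pm\alpha\chi)/\sqrt2$ span a two dimensional \emph{block}. On it
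\begin{equation}\label{block}
\alpha=\sigma_3,\qquad B=\lambda\sigma_1,\qquad H=-i\sigma_3\partial_z+\lambda v\sigma_1-qr .
\end{equation}

The kernel of $B$ also splits into such blocks, with $\lambda=0$. Indeed, in each sector the trace of $\alpha$ on $\ker B$ is a Fredholm index. It does not change if we deform $B$ linearly to $-i\alpha^aD_a+\varrho$. The square of that operator is at least one, so the index vanishes.

Near the boundary it is useful to write
\begin{equation}\label{Adef}
H=-i\alpha\Big(\partial_z-\frac Az\Big)+\Big(v-\frac1z\Big)B-\Big(r-\frac1z\Big)Q,\qquad A=i\alpha(Q-B).
\end{equation}
The last two coefficients are $O(z)$. Since $A^2=B^2-Q^2$, solutions in a block behave as $z^{\pm\beta}$, where we choose the branch
\begin{equation}\label{beta}
\beta=\begin{cases}\sqrt{\lambda^2-q^2},&\lambda\ge|q|,\\[2pt]
-i\sgn(q)\,\nu,\quad \nu=\sqrt{q^2-\lambda^2},&\lambda<|q|.\end{cases}
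\end{equation}
We say that $\beta$ is imaginary only in the second case. For $\lambda>0$ the eigenvectors are
\begin{equation}\label{u}
u_\pm=e_++\frac{q\pm i\beta}{\lambda}\,e_-,\qquad Au_\pm=\pm\beta u_\pm .
\end{equation}

The current towards the horizon is $\langle\psi,\alpha\psi\rangle$. This Hermitian form is preserved by $z^A$, because $\alpha A$ is anti-Hermitian. For real $\beta$ the vectors $u_\pm$ carry no current. For imaginary $\beta$,
\begin{equation}\label{signs}
\langle u_+,\alpha u_+\rangle=-\frac{2\nu}{|q|-\nu}<0,\qquad
\langle u_-,\alpha u_-\rangle=\frac{2\nu}{|q|+\nu}>0,\qquad \langle u_+,\alpha u_-\rangle=0 .
\end{equation}
For $\lambda=0$ and $q\neq0$ we take $u_\pm=e_\mp$, which have the same signs. Thus $z^\beta u_+$ always leaves through the boundary. Note that within a sector all imaginary $\beta$ lie on the \emph{same half} of the imaginary axis. This fact will be used twice.

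\subsection*{Boundary terms at a cutoff}

Cut off the geometry at $z=\eps$. Up to terms that vanish on shell, and dropping the horizon contribution as usual in real time,
\begin{equation}\label{var}
\delta S_{\rm bulk}=\int dt\,\im\langle\psi,\alpha\,\delta\psi\rangle\big|_{z=\eps}.
\end{equation}
Let $N(x)$ be a smooth Hermitian matrix on $\Sigma$, independent of $\eps$, with
\begin{equation}\label{N}
N^2=1,\qquad \{N,\alpha\}=0,\qquad [N,Q]=0 .
\end{equation}
Put $\psi^{\pm}=\frac12(1\pm N)\psi$ and add to the action
\begin{equation}\label{SN}
S_N=\frac12\int dt\,\langle\psi,i\alpha N\psi\rangle\big|_{z=\eps}
=-\int dt\,\im\langle\psi^-,\alpha\psi^+\rangle\big|_{z=\eps}.
\end{equation}
Then $\delta(S_{\rm bulk}+S_N)=2\int dt\,\im\langle\psi^+,\alpha\,\delta\psi^-\rangle$, so $\psi^-$ is the source. Without a source the boundary condition is $N\psi=\psi$. Every pointwise linear condition that fixes half of $\psi$, sets the current to zero and preserves $Q$ has this form, since it identifies the two eigenspaces of $\alpha$ by a unitary map.

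We call $N$ a \emph{wall} if it is also elliptic. This means that for no covector $\xi\ne0$ does $\ker(N-1)$ contain an eigenvector of $i\alpha\alpha^a\xi_a$. The usual boundary terms of AdS/CFT correspond to $N=\pm\gamma^1$. They are elliptic because $\gamma^1$ anticommutes with $i\alpha\alpha^a\xi_a$. The projectors used in \cite{BS} are instead those of $\alpha$ itself. Their ranges carry current, so they do not define a reflecting wall.

A formally self-adjoint Dirac-type operator on a complete manifold with compact boundary is essentially self-adjoint on compactly supported smooth sections obeying a self-adjoint elliptic boundary condition \cite{BB}. This applies to $-i\alpha\partial_z+vB$ on $z\ge\eps$, with the metric $dz^2+v^{-2}h$. In each sector the remaining term $rq$ is bounded there. A wall therefore defines a self-adjoint Hamiltonian $H_\eps$.

\subsection*{Boundary conditions without a cutoff}

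Fix a sector and let $\cK$ be the sum of its blocks with $\beta^2<\frac14$. This space is finite dimensional. By Weyl's alternative \cite{Weidmann}, the operator \eqref{block} has deficiency indices $(1,1)$ if both solutions are square integrable at $z=0$, and $(0,0)$ otherwise. The end $z=\infty$ never contributes for a Dirac system. Only the blocks in $\cK$ therefore need a boundary condition.

If $\psi$ and $H\psi$ are square integrable, let $\psi_\cK$ be the component of $\psi$ in $\cK$ and define its boundary value
\begin{equation}
c(\psi)=\lim_{z\to0}z^{-A}\psi_\cK(z)\in\cK .
\end{equation}
The limit exists because, by \eqref{Adef}, $\partial_z(z^{-A}\psi_\cK)$ is integrable at zero. Every $c\in\cK$ is attained by $\eta z^Ac$, where $\eta(z)$ is a smooth function equal to one for $z\le1$ and zero for $z\ge2$. Green's formula reads
\begin{equation}
\int dz\,\big(\langle H\psi,\psi'\rangle-\langle\psi,H\psi'\rangle\big)=-i\langle c(\psi),\alpha\,c(\psi')\rangle .
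\end{equation}
Hence the self-adjoint extensions in the sector are the operators $H_\cL$ with boundary condition $c(\psi)\in\cL$, where $\cL\subset\cK$ is \emph{Lagrangian}. This means that $\cL$ equals its own orthogonal complement with respect to the current. The Lagrangians form a compact manifold. Compactly supported smooth spinors, together with $\eta z^Ac$ for $c\in\cL$, span a core of $H_\cL$.

The isometries act on boundary values by (see Appendix A)
\begin{equation}\label{conf}
\delta c=\xi(t)\,\partial_tc+\xi'(t)\big(A+\tfrac12\big)c,\qquad \xi=1,\ e^{\pm\kappa t}.
\end{equation}
A boundary condition $c\in\cL$ is thus $SL(2,\mathbb R)$ invariant exactly when $A\cL\subset\cL$. We then call it \emph{conformal}.

\begin{proposition}\label{nogo}
A sector has a conformal self-adjoint boundary condition if and only if all of its $\beta$ are real.
\end{proposition}

\begin{proof}
If all $\beta$ are real, choose the line through $u_+$ in each block of $\cK$, or through $e_++e_-$ when $\lambda=q=0$.

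In general write $\cK=\cK_r\oplus\cK_i$, according to whether $\beta$ is real or imaginary. All imaginary $\beta$ lie on one half-axis, so no $u_+$ in $\cK_i$ has the same eigenvalue as a $u_-$. By \eqref{signs}, the current is definite on each eigenspace of $A$ in $\cK_i$. An invariant $\cL$ is the sum of its intersections with the generalized eigenspaces. If it carries no current, it must lie in $\cK_r$. It is then orthogonal to $\cK_i$, and can be Lagrangian only if $\cK_i=0$.
\end{proof}

For one block at $\kappa=0$ this is contained in \cite{DR}. The proposition shows that mixing blocks cannot remove the obstruction.

\section{Fermionic Two-Point Function: the Bulk}

The retarded propagator $i\theta(t)\{\psi(t),\psi^\dagger(0)\}$ does not depend on the state. Its Fourier transform is the resolvent $(H-\omega)^{-1}$ with $\im\omega>0$. We compute it in a block, assuming first that $\lambda>0$ and $2\beta\notin\mathbb Z$. The calculation is that of a charged spinor on $AdS_2$ \cite{FLMV,FILMV}, and we include it to fix the normalization.

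Set $n=\omega/\kappa$ and $x=e^{-2\kappa z}$, and write
\begin{equation}
\psi=x^{-i(n+q)/2}(1-x)^\beta\begin{pmatrix}F_1\\ \sqrt x\,F_2\end{pmatrix}.
\end{equation}
With $a_1=\beta-iq$, $a_2=\frac12+\beta-in$ and $a_3=\frac12-i(n+q)$, the equation $H\psi=\omega\psi$ becomes
\begin{equation}
(1-x)F_1'=a_1F_1+i\lambda F_2,\qquad
x(1-x)F_2'+(a_3-a_2x)F_2=-i\lambda F_1 .
\end{equation}
Eliminating $F_2$ and using $\lambda^2=\beta^2+q^2$ gives the hypergeometric equation. The infalling solution, which is square integrable at the horizon for $\im\omega>0$, is
\begin{equation}
F_1={}_2F_1(a_1,a_2;a_3;x),\qquad F_2=-\frac{i\lambda}{a_3}\,{}_2F_1(a_1+1,a_2;a_3+1;x).
\end{equation}

Let $\varphi_\pm=z^{\pm\beta}(u_\pm+O(z))$ be the Frobenius solutions at the boundary. They are entire in $\omega$. Since $a_3-a_1-a_2=-2\beta$, the connection formula at $x=1$ shows that the infalling solution is proportional to
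\begin{equation}\label{calG}
\psi_{\rm hor}=\varphi_-+\cG\varphi_+,\qquad
\cG=(2\kappa)^{2\beta}\frac{\Gamma(-2\beta)\,\Gamma(\beta-iq)\,\Gamma(\frac12+\beta-in)}
{\Gamma(2\beta)\,\Gamma(-\beta-iq)\,\Gamma(\frac12-\beta-in)} .
\end{equation}
The resolvent with boundary behaviour $z^\beta u_+$ has the kernel
\begin{equation}\label{kernel}
R(z,z')=\frac{i}{\det(\psi_{\rm hor},\varphi_+)}
\Big(\theta(z-z')\,\psi_{\rm hor}(z)\varphi_+(z')^T+\theta(z'-z)\,\varphi_+(z)\psi_{\rm hor}(z')^T\Big)\sigma_1 .
\end{equation}
Indeed, it has the required behaviour at both ends and jumps by $i\sigma_3$ at $z=z'$. The determinant is constant and equals $2i\beta/\lambda$. All singularities in $\omega$ therefore come from the term $\cG\varphi_+\varphi_+^T$.

For real $\beta$, expand a general solution as
\begin{equation}
\psi=s\,\varphi_-+p\,\zeta\varphi_+,\qquad \zeta=\frac{q-i\beta}{2\beta}.
\end{equation}
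At real $\omega$ the current between two solutions is independent of $z$. The Frobenius expansions give $\langle\varphi_\pm,\alpha\varphi_\pm\rangle=0$ and $\langle\varphi_-,\alpha\zeta\varphi_+\rangle=-i$. The variation \eqref{var} is then $\int dt\,\re(\bar p\,\delta s-\bar s\,\delta p)$. To make $s$ the source we add
\begin{equation}\label{Sren}
S_{\rm bdry}=\int dt\sum_{\rm blocks}\re(\bar s\,p)
=\frac12\int dt\,\Big\langle \psi_0,\frac{B-Q}{\sqrt{B^2-Q^2}}\,\psi_0\Big\rangle ,
\end{equation}
where $\psi_0=\sum(su_-+p\zeta u_+)$ and the second form follows from $B-Q=i\alpha A$. The total variation is $\int dt\sum(\bar p\,\delta s+\delta\bar s\,p)$, so $p$ is the response. The retarded two-point function is $p/s=\cG/\zeta$, or
\begin{equation}\label{GR}
G_R=i\,(4\pi T_R)^{2\beta}\,\frac{\Gamma(1-2\beta)}{\Gamma(2\beta)}\,
\frac{\Gamma(\beta-iq)}{\Gamma(1-\beta-iq)}\,
\frac{\Gamma(\frac12+\beta-in)}{\Gamma(\frac12-\beta-in)} .
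\end{equation}
The geometry enters only through the joint spectrum of $B$ and $Q$. For near-NHEK, with $n_L=q$ and $n_R=n$, this is the result of \cite{BS} multiplied by $-2\beta(4\pi)^{2\beta}$.

For imaginary $\beta$ we define $G_R$ by the same formula, on the branch \eqref{beta}. The kernel \eqref{kernel} then describes a conformal boundary condition that absorbs current. Let $c_{\rm in}$ and $c_{\rm out}$ be the components of the boundary value along $u_-$ and $u_+$, rescaled so that the current is $|c_{\rm in}|^2-|c_{\rm out}|^2$. From \eqref{signs}, the infalling solution has
\begin{equation}\label{S}
\cS(\omega)\equiv\frac{c_{\rm out}}{c_{\rm in}}=\frac{i\lambda}{2\nu}\,G_R(\omega),\qquad |\cS(\omega)|<1\quad\text{for }\im\omega>0 .
\end{equation}
The inequality follows by integrating $\partial_z\langle\psi,\alpha\psi\rangle=-2\im\omega\,\langle\psi,\psi\rangle$ over $z$.

The excluded values cause no difficulty. Formula \eqref{kernel} does not depend on the normalization of $\psi_{\rm hor}$, and it remains valid when $2\beta\in\mathbb Z$. The poles of \eqref{GR} at positive integer $2\beta$ have residues polynomial in $\omega$, which are contact terms. For $\lambda=0$ and $q\ne0$ the two components decouple and $\cS=0$.

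\section{Removing the Cutoff}

So far the behaviour $z^\beta$ has been imposed by hand, block by block. We now derive what a local boundary term gives. Fix a wall $N$ and a sector $q$. In general $N$ mixes all the blocks of the sector.

The first step is to reduce the wall to a boundary condition on $\cK$. The method is symplectic reduction, as used for adiabatic limits in \cite{Nic}; related flows on Grassmannians appear in \cite{GKM}. Let $\cW$ be the subspace $N\chi=\chi$ of the sector. Let $\cK_<$ be the closed span of the vectors $u_-$ in the blocks with $\beta\ge\frac12$. These describe solutions that decay away from the wall. Define
\begin{equation}
\cL_N=\text{the projection to $\cK$ of }\ \cW\cap(\cK\oplus\cK_<).
\end{equation}

\begin{lemma}\label{red}
The space $\cL_N$ is Lagrangian, and every element of $\cW\cap(\cK\oplus\cK_<)$ lies in the Sobolev space $H^1(\Sigma)$.
\end{lemma}

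\begin{proof}
Write spinors as $\chi_++\chi_-$ with $\alpha\chi_\pm=\pm\chi_\pm$. Then $\cW$ is the graph $\chi_-=N\chi_+$. Define $Ve_+=\lambda^{-1}(q-i\beta)e_-$ on blocks outside $\cK$, and $V=0$ on $\cK$. The space $\cK_<$ is the graph of $V$ over the vectors $\chi_+$ orthogonal to $\cK$.

Since $|\lambda^{-1}(q-i\beta)+i|\le2|q|/\lambda$, the operator $V+i\sgn B$ is bounded from $L^2$ to $H^1$, and hence compact on $L^2$. By Seeley's theorem \cite{Seeley}, $\sgn B$ is a pseudodifferential operator of order zero with principal symbol $\alpha^a\xi_a/|\xi|$. If the symbol of $N+i\sgn B$ annihilated some $\chi_+\neq0$, then
\[
\chi_++N\chi_+=\chi_+-i\alpha^a\xi_a\chi_+/|\xi|
\]
would be an eigenvector of $i\alpha\alpha^a\xi_a$ in $\ker(N-1)$. This is excluded for a wall. So $N+i\sgn B$ is elliptic between the two eigenbundles of $\alpha$. It commutes with $Q$, and it follows that $N-V$ is Fredholm in the sector.

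If $\chi_++N\chi_+\in\cK\oplus\cK_<$, then $(N-V)\chi_+$ lies in $\cK$ and is smooth. Thus $(N+i\sgn B)\chi_+\in H^1$, and elliptic regularity gives $\chi_+\in H^1$.

Next, $\cW+\cK_<$ is closed. It is the preimage, under the bounded map $\chi\mapsto\chi_--N\chi_+$, of the space $(V-N)\{\chi_+\perp\cK\}$, which is closed by the Fredholm property. With respect to the current, the orthogonal complement of $\cW$ is $\cW$, and that of $\cK\oplus\cK_<$ is $\cK_<$. The complement of their intersection is therefore $\cW+\cK_<$.

The current vanishes on $\cL_N$, because it vanishes on $\cW$ and components in $\cK_<$ do not contribute to it. Conversely, let $c\in\cK$ be current-orthogonal to $\cL_N$. Then it is orthogonal to $\cW\cap(\cK\oplus\cK_<)$, so $c=\chi+y$ with $\chi\in\cW$ and $y\in\cK_<$. The vector $\chi=c-y$ projects to $c$, so $c\in\cL_N$.
\end{proof}

Fix $\omega$ with $\im\omega>0$. Write $R_\cL=(H_\cL-\omega)^{-1}$, and let $R_\eps$ be $(H_\eps-\omega)^{-1}$ extended by zero to $z<\eps$. All these operators have norm at most $1/\im\omega$. Limits below are strong limits on $L^2$ unless we say otherwise.

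\begin{theorem}\label{main}
For every background \eqref{metric}, every wall and every sector, the following hold.
\begin{itemize}
\item[(a)] As $\eps\to0$,
\begin{equation}\label{flow}
R_\eps-R_{\cL(\eps)}\to0,\qquad \cL(\eps)=\eps^{-A}\cL_N .
\end{equation}
\item[(b)] If all $\beta$ are real, $R_\eps$ converges to the resolvent of a conformal self-adjoint boundary condition. If some $\beta$ is imaginary, $R_\eps$ does not converge even weakly.
\item[(c)] In all cases the logarithmic average
\begin{equation}\label{avg}
R_*=\lim_{L\to\infty}\frac1L\int_{e^{-L}}^1\frac{d\eps}{\eps}\,R_\eps
\end{equation}
exists. On each block with $\beta\ge\frac12$ or with $\beta$ imaginary, $R_*$ acts by the kernel \eqref{kernel} on the branch \eqref{beta}, whatever the wall. On the finitely many remaining blocks it is the resolvent of a conformal Lagrangian $\cL_r\subset\cK_r$.
\end{itemize}
By the uniform norm bound, the same statements hold after summing over all sectors.
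\end{theorem}

\begin{proof}
(a) Consider a sequence $\eps\to0$ along which $\cL(\eps)$ tends to a Lagrangian $\cL$. We show that $R_\eps\to R_\cL$. It suffices to find, for each $\psi$ in a core of $H_\cL$, vectors $\psi_\eps$ in the domain of $H_\eps$ with $\psi_\eps\to\psi$ and $H_\eps\psi_\eps\to H\psi$. This is because
\begin{equation}\label{graph}
R_\eps(H-\omega)\psi-\psi=R_\eps\big[(H-\omega)\psi-(H_\eps-\omega)\psi_\eps\big]+\psi_\eps-\psi ,
\end{equation}
and the vectors $(H-\omega)\psi$ are dense.

For compactly supported $\psi$ take $\psi_\eps=\psi$. For $\psi=\eta z^Ac$ with $c\in\cL$, choose $c_\eps\in\cL(\eps)$ tending to $c$. By Lemma \ref{red} there is a linear map $Y:\cL_N\to\cK_<\cap H^1$ with $(1+Y)\cL_N\subset\cW$. For $z\ge\eps$ define
\begin{equation}
\psi_\eps=\eta\,(z/\eps)^A(1+Y)\eps^Ac_\eps=\eta z^Ac_\eps+\eta y_\eps,\qquad
y_\eps=(z/\eps)^AY\eps^Ac_\eps .
\end{equation}
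This is a compactly supported $H^1$ spinor that obeys the wall condition exactly, so it lies in the domain of $H_\eps$.

The first term and its image under $H$ converge to $\psi$ and $H\psi$, by \eqref{Adef}. To estimate the second term, note that $\|\eps^A\|\le C\eps^{-b}$ on $\cK$ for some $b<\frac12$. On $\cK_<$ the operator $A$ is diagonal in an orthogonal basis, has eigenvalues at most $-\frac12$, and commutes with $|B|$. Hence
\begin{equation}
\|y_\eps(z)\|+\|By_\eps(z)\|\le C\eps^{-b}(\eps/z)^{1/2}.
\end{equation}
Also $(\partial_z-A/z)y_\eps=0$. By \eqref{Adef}, both $\eta y_\eps$ and $H(\eta y_\eps)$ have $L^2$ norm $O(\eps^{1/2-b}|\log\eps|^{1/2})$ on $z\geq\eps$. This tends to zero, so $R_\eps\to R_\cL$.

The same argument without $y_\eps$ shows that $\cL\mapsto R_\cL$ is strongly continuous. Compactness of the space of Lagrangians now gives \eqref{flow}. Translating core vectors in $z$ and using \eqref{graph} also shows that $R_\eps$ is continuous in $\eps>0$, so the integral in \eqref{avg} is well defined.

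(b) Put $\tau=-\log\eps$, so that $\cL(\eps)=e^{\tau A}\cL_N$. If $A$ has real spectrum, the Pl\"ucker vector of this subspace is a finite sum of terms $\tau^je^{\sigma\tau}w_{j\sigma}$ with $\sigma$ real. The dominant term determines a limit. A limit of the flow is a fixed point, and so it is conformal.

Conversely, suppose $R_\eps$ converges weakly. Distinct Lagrangians have distinct resolvents, so by (a) the family $\cL(\eps)$ has only one accumulation point. This point is a conformal Lagrangian, and Proposition \ref{nogo} shows that all $\beta$ are real.

(c) If $\cK_i=0$ this follows from (b). Otherwise $q\ne0$. Write $A=A_r+A_i$ on $\cK_r\oplus\cK_i$. As in (b), $e^{\tau A_r}\cL_N$ converges to an $A_r$-invariant Lagrangian $\cL_1$. The group $e^{\tau A_i}$ has compact closure and commutes with $e^{\tau A_r}$. We may therefore replace $\cL(\eps)$ by $e^{\tau A_i}\cL_1$ in \eqref{flow}.

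We claim that $\cL_1=\cL_r\oplus\cL_i$, with $\cL_r\subset\cK_r$ and $\cL_i\subset\cK_i$. Invariance splits off the blocks with $\beta>0$. It remains to consider a vector $c_0+c_i\in\cL_1$, where $c_0$ lies in the blocks with $\beta=0$ and $c_i\in\cK_i$. Since $A_r(c_0+c_i)=Ac_0$ is also in $\cL_1$,
\[
0=\langle c_0,\alpha Ac_0\rangle=i\langle c_0,(q-B)c_0\rangle .
\]
On these blocks $q-B$ has eigenvalues $0$ and $2q$, so $c_0\in\ker(q-B)$. The current vanishes on $\ker(q-B)$. This space is thus current-orthogonal to all of $\cL_1$, and is contained in it. So $c_0\in\cL_1$, which proves the claim.

The Lagrangian $\cL_i$ is a graph $c_{\rm in}=Uc_{\rm out}$ with $U$ unitary. Regard $\beta$ and $\cS$ as diagonal matrices indexed by the blocks of $\cK_i$. Then $e^{\tau A_i}\cL_i$ is the graph of
\begin{equation}\label{Utau}
U_\tau=e^{-\tau\beta}\,U\,e^{-\tau\beta}.
\end{equation}
Let $R_0$ be the operator that the theorem asserts to be $R_*$. Its boundary condition on $\cK_i$ is $c_{\rm in}=0$. Let $\Phi d$ be the infalling solution in $\cK_i$ with $c_{\rm in}=d$, so that its outgoing part is $\cS d$. For a source $F$, the spinor $R_0F+\Phi d$ obeys the boundary condition given by $U_\tau$ when $d=U_\tau(c_{\rm out}(R_0F)+\cS d)$. Solving for $d$ gives
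\begin{equation}\label{echo}
R_\eps F=R_0F+\Phi\sum_{j=0}^\infty(U_\tau\cS)^j\,U_\tau\,c_{\rm out}(R_0F)+o(1).
\end{equation}
By \eqref{S} the series converges uniformly in $\tau$. Each of its terms is a finite sum of exponentials
\[
\exp\big(i\tau\sgn(q)(\nu_{l_1}+\dots+\nu_{l_{2j+2}})\big).
\]
All the $\nu_l$ are positive, so none of these frequencies can vanish. Every term of the series averages to zero, and $R_*=R_0$.
\end{proof}

Equation \eqref{echo} describes the whole asymptotic dependence on the cutoff. Its $j$th term is a wave reflected $j+1$ times by the wall. The Kerr/CFT propagator $R_0$ is the only part that does not oscillate with $\log\eps$.

The remaining dependence of $R_*$ on the wall is small. Consider the blocks of a sector with a common value $0<\beta<\frac12$. An invariant Lagrangian in their sum has the form $(X\otimes u_+)\oplus(X^\perp\otimes u_-)$, where $X$ is a subspace of the multiplicity space. After a unitary change of basis, each block is in the standard quantization \eqref{GR} or in the alternative one, obtained by $\beta\to-\beta$.

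\section{Real Weights and the Velocity-of-Light Surface}

We now determine which case of Theorem \ref{main}(b) occurs. The horizon generator $\partial_t-\kappa k$ has squared norm
\[
\Omega^2(r-\kappa)\big[(r-\kappa)|k|^2-(r+\kappa)\big],
\]
where $|k|$ is measured with $h$. There is a velocity-of-light surface exactly when $\max_\Sigma|k|>1$.

\begin{theorem}\label{light}
If $\max|k|>1$, infinitely many $\beta$ are imaginary, for any dimension, mass and charge. If $\max|k|\le1$, the field is neutral and $k\wedge dk=0$, then all $\beta$ are real, for any mass. The condition $k\wedge dk=0$ is automatic for $D=4$.
\end{theorem}

\begin{proof}
Near a point with $|k|>1$, choose a real function $f$ with $(k^a\partial_af)^2>|df|^2$ and a smooth spinor $\chi_0\neq0$ supported there. For $\chi=e^{i\tau f}\chi_0$,
\[
\|B\chi\|^2-\|Q\chi\|^2=\tau^2\int_\Sigma\big(|df|^2-(k^a\partial_af)^2\big)|\chi_0|^2+O(\tau).
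\]
So $B^2-Q^2$ is unbounded below, which proves the first statement.

For the second we may assume that $k$ is not identically zero, since otherwise $Q=0$. Away from the zeros of $k$ we have locally $h=h'+|k|^2d\phi^2$, with $k=\partial_\phi$ and $h'$ transverse. In an adapted frame,
\begin{equation}\label{Bloc}
|k|^{1/2}B|k|^{-1/2}=-i\alpha^j\nabla'_j+\frac{Q}{|k|}\,\alpha^\phi-\frac i4|k|\,\alpha\alpha^\phi+\mu\Omega\varrho,
\qquad \alpha^\phi=\frac{\alpha^ak_a}{|k|}.
\end{equation}
The matrix $\alpha^\phi$ anticommutes with every term except the second. Therefore
\begin{equation}\label{anti}
\{B,\alpha^\phi\}=2Q/|k| .
\end{equation}
Apply this to a smooth joint eigenspinor $\chi$, pair with $\chi$, and integrate outside a thin tube around the zeros of $k$. These have codimension at least two and $\alpha^\phi$ is bounded, so the surface term vanishes as the tube shrinks. We obtain
\begin{equation}\label{bound}
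|q|\int_\Sigma\frac{|\chi|^2}{|k|}=\lambda\,|\langle\chi,\alpha^\phi\chi\rangle|\le\lambda\|\chi\|^2 .
\end{equation}
Hence $\lambda\ge|q|/\max|k|\ge|q|$.
\end{proof}

Related lower bounds for the ordinary Dirac operator on surfaces of revolution were obtained by Kraus \cite{Kraus}. What matters here is that the mass and the coupling to the rotation both drop out of \eqref{anti}.

If every $\beta$ is at least $\frac12$, then $\cK=0$ in all sectors. In that case $H$ is essentially self-adjoint, and all walls have the same limit. We give two situations where this happens. In both, $D=4$, the field is neutral, and $\Sigma=S^2$ with
\begin{equation}\label{axi}
h=d\theta^2+\Lambda(\theta)^2d\phi^2,\qquad 0\le\theta\le\ell,\qquad \phi\sim\phi+2\pi,\qquad k=k_0\partial_\phi,\qquad\Omega=\Omega(\theta).
\end{equation}
Then $q=k_0m$ with $m\in\mathbb Z+\frac12$. The matrix $J=\alpha^\theta\alpha\alpha^\phi$ is anti-Hermitian and squares to $-1$. It commutes with $\alpha^\theta$ and $\alpha^\phi$ and anticommutes with $\varrho$. The substitution $\chi=\Lambda^{-1/2}e^{im\phi}e^{-J\sigma/2}\tilde\chi(\theta)$, with $\sigma'=k_0\Lambda/2$, turns $B$ into
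\begin{equation}\label{Btilde}
\tilde B=-i\alpha^\theta\partial_\theta+\frac m\Lambda\,\alpha^\phi+\mu\Omega\,e^{J\sigma}\varrho .
\end{equation}

\begin{theorem}\label{dec}
Let a throat of the form \eqref{axi} have no velocity-of-light surface, and let its Einstein tensor obey the dominant energy condition. Then a massless neutral field has $\beta>\frac12$ in every block.
\end{theorem}

\begin{proof}
We first show that $\ell\le\pi$. The energy condition gives $G_{00}\ge G_{\theta\theta}$ in the orthonormal frame. By \eqref{einstein}, the function $f=\Omega^2\Lambda$ obeys $f''+f\le0$. It is positive on $(0,\ell)$ and vanishes at both ends. Multiplying the inequality by $\sin(\pi\theta/\ell)$ and integrating gives $1-\pi^2/\ell^2\le0$.

Put $w=|m|/\Lambda$ and $w_0=\min w$. For $\mu=0$ the eigenvalue equation of \eqref{Btilde} consists of two copies of the real system
\[
y_1'=\lambda y_2-wy_1,\qquad y_2'=wy_2-\lambda y_1 .
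\]
The argument leading to \eqref{bound} gives $\lambda>w_0$. The inequality is strict because a nonzero solution vanishes nowhere in $(0,\ell)$. Define an angle by $\tan\vartheta=y_1/y_2$, so that
\[
\vartheta'=\lambda-w\sin2\vartheta .
\]
Square integrability gives $y_1/y_2\sim\lambda\theta/(2|m|+1)$ at $\theta=0$, and $y_2/y_1\to0$ at $\theta=\ell$. The angle starts at zero and then stays positive, since $\vartheta'=\lambda$ wherever $\vartheta=0$. It must therefore reach $\pi/2$. Until it does, $\vartheta'\le\lambda-w_0\sin2\vartheta$, and so
\[
\ell\ge\int_0^{\pi/2}\frac{d\vartheta}{\lambda-w_0\sin2\vartheta}
=\frac{\pi/2+\arcsin(w_0/\lambda)}{\sqrt{\lambda^2-w_0^2}} .
\]
Finally, $\max|k|\le1$ means $|q|\le w_0$. Thus $\beta\ge\sqrt{\lambda^2-w_0^2}>\pi/2\ell\ge\frac12$.
\end{proof}

The extremal Kerr--Newman black hole with mass $M$ and rotation parameter $0\le a\le M$ has $\ell=\pi$ and \cite{HMNS}
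\begin{equation}
\Omega^2=M^2+a^2\cos^2\theta,\qquad \Lambda=\frac{(M^2+a^2)\sin\theta}{\Omega^2},\qquad k_0=\frac{2Ma}{M^2+a^2}.
\end{equation}
Here $\max|k|=2a/M$, and near-NHEK is the case $a=M$.

\begin{theorem}\label{kn}
Consider a neutral field of any mass in the Kerr--Newman throat. For $a\le M/2$ every block has $\beta^2\ge\frac35$, so $H$ is essentially self-adjoint and every wall gives \eqref{GR} in the limit. For $a>M/2$ there is no self-adjoint boundary condition invariant under $SL(2,\mathbb R)\times U(1)$, and no wall has a limit without averaging.
\end{theorem}

\begin{proof}
The second statement follows from Theorem \ref{light}, Proposition \ref{nogo} and Theorem \ref{main}(b).

For the first, take $\sigma=-\arctan(a\cos\theta/M)$ and put $\delta=a^2/(M^2+a^2)$. Then $\Omega e^{J\sigma}=M-Ja\cos\theta$, and $\tilde B=B_1+\mu M\varrho$ with
\begin{equation}\label{B1}
B_1=\Big(-i\alpha^\theta\partial_\theta+\frac{m}{\sin\theta}\,\alpha^\phi\Big)-m\delta\sin\theta\,\alpha^\phi-\mu a\cos\theta\,J\varrho .
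\end{equation}
The bracket is the Dirac operator of the round sphere at fixed $m$, whose eigenvalues have modulus at least $|m|+\frac12$. The other two terms anticommute, so their sum has norm at most $X=\max(|m|\delta,|\mu|a)$. Since $B_1$ anticommutes with $\varrho$,
\[
\lambda^2\ge\max\big(|m|+\tfrac12-X,\,0\big)^2+\mu^2M^2 .
\]
For $a\le M/2$ we have $k_0\le1-\delta$ and $1-\delta\ge\frac45$. If $X=|m|\delta$, this gives
\[
\beta^2\ge\tfrac14+|m|(1-\delta)\ge\tfrac{13}{20}.
\]
If $X=|\mu|a$, the Cauchy--Schwarz inequality gives $|m|+\frac12\le\lambda\sqrt{1+a^2/M^2}$, that is $\lambda^2\ge(1-\delta)(|m|+\frac12)^2$. Then
\[
\beta^2\ge(1-\delta)\big(|m|+\tfrac14\big)\ge\tfrac35 .\qedhere
\]
\end{proof}

The operator \eqref{B1} is Chandrasekhar's angular operator \cite{Chandra} at the corotating frequency. If $\Lambda_\ell$ denotes its eigenvalue, then for $a=M$ we recover $\beta^2=\Lambda_\ell^2+\mu^2M^2-m^2$, as in \cite{HSS,BS}.

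\section{Fermionic Two-Point Function: CFT Result}

In a two dimensional CFT at temperatures $T_L,T_R$, the Wightman function of a primary operator is a product of two chiral factors. Each has the Fourier transform
\begin{equation}
\int dt\,e^{i\omega t}\Big(\frac{\pi T}{i\sinh\pi T(t-i0)}\Big)^{2h}
=\frac{(2\pi T)^{2h-1}}{\Gamma(2h)}\,e^{\omega/2T}\,\Big|\Gamma\Big(h+\frac{i\omega}{2\pi T}\Big)\Big|^2 .
\end{equation}
For real $\beta>0$ make the identifications of \cite{HSS,BS},
\begin{equation}
h_L=\beta,\qquad h_R=\beta+\tfrac12,\qquad \omega_L=q,\qquad\omega_R=\omega,\qquad T_L=\frac1{2\pi},\qquad T_R=\frac{\kappa}{2\pi}.
\end{equation}
Here the left-moving coordinate is the parameter along the flow of $k$. The anticommutator is the sum of the Wightman function and its image under $(\omega,q)\to(-\omega,-q)$:
\begin{equation}\label{rho}
\rho_{\rm CFT}=\frac{\kappa^{2\beta}}{\beta\,\Gamma(2\beta)^2}\,\cosh\pi(n+q)\,
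|\Gamma(\beta+iq)|^2\,\big|\Gamma(\tfrac12+\beta+in)\big|^2 .
\end{equation}

On the bulk side, the reflection formula turns \eqref{GR} at real $\omega$ into
\begin{equation}
G_R=\frac{i(2\kappa)^{2\beta}}{\pi\Gamma(2\beta)^2}\,
\frac{\sin\pi(\beta+iq)\cos\pi(\beta+in)}{\sin2\pi\beta}\,
|\Gamma(\beta+iq)|^2\,\big|\Gamma(\tfrac12+\beta+in)\big|^2 .
\end{equation}
The real part of the second fraction is $\frac12\cosh\pi(n+q)$. Therefore
\begin{equation}
\im G_R=\frac{4^\beta\beta}{2\pi}\,\rho_{\rm CFT}>0 .
\end{equation}
The agreement found for near-NHEK in \cite{BS} thus holds on every background \eqref{metric}. For complex weights, Theorem \ref{main}(c) selects the continuation of $G_R$ to the branch \eqref{beta}.

As in near-NHEK, $\beta$ depends on $q$, and the left-moving factor depends on how each mode is normalized. We have used the normalization \eqref{u}. The dependence on $\omega$ and $T_R$ is free of this choice.

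\section{Conclusions}

Two operators on the horizon determine the Dirac field in an extremal throat. Their joint spectrum fixes the conformal weights, the self-adjoint boundary conditions and the two-point function. As its cutoff is removed, a local boundary term reduces to a flow on a finite dimensional space in each sector. This flow converges when the weights are real and oscillates otherwise. Because the oscillations all have the same sign of frequency, their average is the conformal correlator with an absorbing boundary.

For near-NHEK this settles the status of the correlator of \cite{BS}. In the modes with $\beta\ge\frac12$ it is the limit obtained from every wall. In the infinitely many modes with imaginary $\beta$ its continuation is the cutoff average obtained from every wall, although the limit itself does not exist. In four dimensions, for neutral fields, averaging is needed exactly when the throat has a velocity-of-light surface.

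We have treated a free field and ignored backreaction. We have also not found a necessary and sufficient geometric condition for real weights when the field is charged or when $k$ has twist, which is possible for $D\ge5$. Theorem \ref{main} applies in those cases too, and reduces the question to the positivity of $B^2-Q^2$.

\appendix

\section{Near-Horizon Geometry}

Write the metric \eqref{metric} as $\Omega^2\hat g$. By conformal covariance, $\Omega^{(D-1)/2}\Psi$ obeys the Dirac equation of $\hat g$ with mass $\mu\Omega$. Where $k\ne0$, choose a coframe $\bar e^a$ of $h$ and a gauge that are invariant under $k$. The final formulas are covariant and extend to the zeros of $k$ by continuity. If $k$ vanishes identically, any frame will do. A coframe of $\hat g$ and its dual are
\begin{equation}
\begin{gathered}
e^0=v\,dt,\qquad e^1=dr/v,\qquad e^a=\bar e^a+rk^adt,\\
e_0=v^{-1}(\partial_t-rk),\qquad e_1=v\partial_r,\qquad e_a=\bar e_a .
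\end{gathered}
\end{equation}
If $d\bar e^a=\frac12C^a{}_{bc}\bar e^b\wedge\bar e^c$, invariance of the coframe gives
\begin{equation}
de^a=\tfrac12C^a{}_{bc}\,e^b\wedge e^c+k^a\,e^1\wedge e^0 .
\end{equation}

In any orthonormal frame,
\begin{equation}
\gamma^I\nabla_I=\gamma^I\big(e_I+\tfrac12\,{\rm div}\,e_I\big)+\tfrac14\,\gamma\big(\eta_{IJ}e^I\wedge de^J\big),
\end{equation}
where $\gamma(\cdot)$ sends $e^I\wedge e^J\wedge e^K$ to $\gamma^{IJK}$. Here ${\rm div}\,e_0=0$ and ${\rm div}\,e_1=\partial_rv$. The three-form is that of $h$ plus $k_ae^a\wedge e^1\wedge e^0$. In the invariant frame, differentiation of components along $k$ equals $k^a\nabla_a+\frac14\nabla_ak_b\gamma^{ab}$. Including the gauge field, the Dirac operator of $\hat g$ is therefore
\begin{equation}
\frac{\gamma^0}{v}(\partial_t-irQ)+\gamma^1\big(v\partial_r+\tfrac12\partial_rv\big)+\gamma^aD_a+\tfrac14k_a\gamma^a\gamma^1\gamma^0 .
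\end{equation}
The factor $v^{-1/2}$ in \eqref{rescale} removes the term $\partial_rv$. Multiplying by $v\gamma^0$ and using $v^2\partial_r=-\partial_z$ gives \eqref{action} and \eqref{BQ}. In the invariant gauge $E-\iota_k\mathcal A_\Sigma$ is constant. So $Q$ is $-ik$ plus a constant, and it commutes with $B$.

As a check, $AdS_3$ of radius $l$ has $\Sigma=S^1$, $|k|=1$ and $\Omega=l/2$. Then $B=q\alpha^\phi+(\frac12\mu l\pm\frac14)\varrho$. For $\mu l>\frac12$ this gives $h_R=\frac12+\beta=\frac12(1+\mu l\pm\frac12)$, the known weight of a spinor of dimension $1+\mu l$.

Besides $\partial_t$ and $Q$, the isometries act on $\psi$ through
\begin{equation}
K_\pm=e^{\pm\kappa t}\Big[\cosh\kappa z\,\Big(\partial_t\pm\frac\kappa2\Big)+\sinh\kappa z\,\Big(\pm\partial_z-\frac\kappa2\alpha-i\kappa Q\Big)\Big].
\end{equation}
With $P=\partial_t+iH$, the relations \eqref{alg} give $[P,K_\pm]=\pm\kappa e^{\pm\kappa t}(\cosh\kappa z\pm\alpha\sinh\kappa z)P$, so $K_\pm$ map solutions to solutions. Acting on $z^Ac(t)$ and keeping the leading order in $z$ gives \eqref{conf}.

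Finally, consider the case \eqref{axi}. The area element of the $(t,\phi)$ orbits is $\mathcal V=v\,\Omega^2\Lambda$, and the orthogonal two-metric is $\Omega^2(dr^2/v^2+d\theta^2)$. If $\Delta_2$ is the Laplacian of this two-metric, the standard reduction formula for two commuting Killing fields gives
\[
G^r{}_r+G^\theta{}_\theta=-(R^t{}_t+R^\phi{}_\phi)=\Delta_2\mathcal V/\mathcal V .
\]
The isometries include a boost in the $(e_0,e_1)$ plane at each point, so $G^r{}_r=-G_{00}$. Since $(v\partial_r)^2v=v$, the orthonormal components obey
\begin{equation}\label{einstein}
G_{00}-G_{\theta\theta}=-\frac1{\Omega^2}\Big(1+\frac{(\Omega^2\Lambda)''}{\Omega^2\Lambda}\Big).
\end{equation}

\section{Notations and Conventions}

\begin{itemize}
\item The signature is $(-,+,\dots,+)$ and $\{\gamma^I,\gamma^J\}=2\eta^{IJ}$. The matrix $\gamma^0$ is anti-Hermitian and the others are Hermitian. The frame index $1$ is radial, and $a,b$ are tangent to $\Sigma$.
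\item The Dirac equation is $(\gamma^ID_I-\mu)\Psi=0$, with $D=d+\frac14\omega_{IJ}\gamma^{IJ}-i\mathcal A$. Spinors on $\Sigma$ are restrictions of spacetime Dirac spinors. Variations are written with commuting components.
\item The matrices in the Hamiltonian are $\alpha=\gamma^0\gamma^1$, $\alpha^a=\gamma^a\gamma^0$ and $\varrho=-i\gamma^0$.
\item The radial coordinate of \cite{BS} is our $r-\kappa$, and their warp factor $2J\Gamma(\theta)$ is our $\Omega^2$.
\end{itemize}

\end{document}
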